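\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\atanh}{atanh}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathsf i}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title{Optimal Topology for Information in Attractor Neural Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hebbian attractor networks with different wiring can be compared through the mutual information they retrieve per synapse. The best value reported among small-world topologies is about $0.22$ bits, for random extreme dilution. We solve the optimization over all directed graphs with degrees of the order of the number of patterns. We prove that, after any fixed number of parallel updates and from any product cue, no such topology adds more than $1/(\pi\ln2)\simeq0.459$ bits per synapse to the cue. For weak cues we find the optimal overlap and information at every load. Networks with a small recurrent core of hubs approach these optima. They retrieve in two steps from an arbitrarily small initial overlap and hold the state forever, so one topology is optimal both for storage and for basins of attraction. If all neurons have the same number of inputs, the weak-cue information is at most $1/4$ bit and the critical load is at most $1$. The bounds rest on a rigorous dynamical mean-field theory for general graphs.
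\end{abstract}

\section{Introduction}

The performance of an attractor neural network (ANN) depends on how its synapses are placed. For $N$ neurons with $K$ inputs on average and $P$ stored patterns, the usual measures are the load $\alpha=P/K$ and the overlap $m$ with the retrieved pattern. The mutual information (MI) per synapse, $\ii$, combines them into one number.

The fully-connected network retrieves up to $\alpha_c\simeq0.138$ \cite{AGS}, which gives $\ii\simeq0.13$. The random extremely diluted (RED) network reaches $\alpha_c=2/\pi$ \cite{DGZ}. Dominguez, Koroutchev, Serrano and Rodr\'iguez \cite{DKSR} maximized the MI over small-world (SW) graphs, with connectivity $\gamma=K/N$ and randomness $\omega$, using the replica theory of \cite{CG} and simulations. They found that the RED network is the best for storage, with $\ii_{max}\simeq0.22$. (They quote $0.223$; the fixed-point equation of \cite{DGZ} gives $0.216$.) For retrieval from a weak cue at $\omega<0.3$, they found that a moderate dilution is better.

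Other topologies have been studied one ensemble at a time. Simulations and mean-field calculations show that hubs retain a pattern better than other neurons \cite{MM,TMMG}, that broad degree distributions enlarge the recall phase \cite{PC}, and that linking hubs to each other improves the tolerance to thermal noise \cite{FJT}. Rigorous work on general graphs gives sufficient conditions for retrieval with few or no errors \cite{KP93,LV}. To our knowledge, the largest information that a choice of topology can give has not been determined.

We determine it here, keeping the Hebb rule and the dynamics of \cite{DKSR}. The search runs over all directed graphs with degrees of order $P$, with any clustering, path length or symmetry. For weak cues, the optimal overlap at load $\alpha$ is
\[
m_{opt}(\alpha)=\Pr\big(|Z|\le\alpha^{-1/2}\big),\qquad Z\sim{\cal N}(0,1).
\]
The corresponding information increases with $\alpha$ to $1/(\pi\ln 2)\simeq0.459$ bits, more than twice the RED maximum (Table~\ref{tab}). The optimum has no critical load and needs no sacrifice in the basins of attraction. It does need heterogeneous in-degrees: no choice of $\gamma$ and $\omega$, and no other graph of uniform in-degree, exceeds $1/4$ bit.

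\begin{table}[h]
\centering
\begin{tabular}{c|cc|cc}
$\alpha$ & $m^{RED}$ & $\ii^{RED}$ & $m_{opt}$ & $\ii_{opt}$\\ \hline
$1/3$ & 0.87 & 0.216 & 0.92 & 0.250\\
$2/\pi$ & 0 & 0 & 0.79 & 0.328\\
$1$ & 0 & 0 & 0.68 & 0.369\\
$4$ & 0 & 0 & 0.38 & 0.434\\
$\to\infty$ & 0 & 0 & $\to0$ & 0.459
\end{tabular}
\caption{The RED network and the optimal topology. The entries are values of the RED fixed point $m=\Pr(|Z|\le m/\sqrt\alpha)$ and of Eq.~(\ref{opt}).}
\label{tab}
\end{table}

The constant $1/(\pi\ln2)$ is the classical rate of a Hebbian perceptron which is handed an error-free input; see \cite{NT,BNT} for that setting. Our optimal network supplies such inputs to itself, through a core whose error correction is of the type proved in \cite{Ne,KP88}. The main work is the upper bound, which shows that no arrangement of feedback loops does better. For it we prove dynamical mean-field (MF) equations on a general graph. They extend the generating-functional equations of the fully-connected and extremely diluted models \cite{GDM,Co}. The proof uses the tree and cactus expansions developed for message-passing algorithms \cite{BLM,GJKP}, polynomial approximation as in \cite{WZF}, and the master theorem of \cite{Ya}. We then show that all the MF kernels are nonnegative. Loops can therefore only add crosstalk, and a neuron cannot cancel it.

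Sec.~2 defines the networks and the information measures. Sec.~3 states the results and treats storage, attractors and uniform connectivity in turn. It ends with the proof of the MF equations. Sec.~4 gives the conclusions and the limits of the analysis.

\section{The Model}

\subsection{Topology and Dynamics}

A topology is a matrix ${\bf C}\in\{0,1\}^{N\times N}$ with zero diagonal, chosen independently of the patterns. Neuron $i$ has $K_i=\sum_jC_{ij}$ inputs. The number of synapses is $\sum_iK_i=NK$, and the load is $\alpha=P/K$. For $\Lambda\ge1$, let $\cT(P,\Lambda)$ be the set of topologies with
\begin{equation}
P/\Lambda\le K_i\le\Lambda P,\qquad \sum_iC_{ij}\le\Lambda P,\qquad N\le e^{P}.
\label{class}
\end{equation}
The constant $\Lambda$ is arbitrary, and it is held fixed when $P\to\infty$. At fixed load and $\ln N=o(P)$, the SW graphs of \cite{DKSR} lie in such a class with high probability, for all $\gamma$ and $\omega$. Their in-degrees are $K(1+o(1))$, by the Chernoff bound.

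The network stores a pattern $\xi=\xi^0$, to be retrieved, and $P$ others. All bits $\xi_i^\mu=\pm1$ are independent and uniform. Learning is Hebbian and updating is parallel:
\begin{equation}
J_{ij}=\frac{C_{ij}}{P}\sum_{\mu=0}^P\xi^\mu_i\xi_j^\mu,\qquad
h(t)={\bf J}\sigma(t),\qquad \sigma_i(t+1)=\sign h_i(t).
\label{dyn}
\end{equation}
Ties are broken by fair coins.

The initial state, or cue, has $\sigma_i(0)=\pm\xi_i$ with probabilities $(1\pm c_i)/2$, independently for each $i$. The profile $c_i\in[0,1]$ is arbitrary, and $\bar c$ is its mean. The random initial overlap of \cite{DKSR} is the case of constant $c_i$. The local one has $c_i=1$ on an arc of the ring and $c_i=0$ elsewhere.

In the proofs we replace $\sigma_i$ by $\xi_i\sigma_i$. The target becomes the all-ones vector ${\bf 1}$, and
\begin{equation}
J_{ij}=A_{ij}(1+x_i\cdot x_j),\qquad A={\bf C}/P,\qquad x_i^\mu=\xi_i\xi_i^\mu\quad(1\le\mu\le P).
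\label{gauge}
\end{equation}
The $x_i^\mu$ are independent uniform signs, independent of the cue. For a set $V$ of neurons, $X_V$ is the matrix with rows $x_j$, $j\in V$. We use the standard bound \cite[Thm.~4.4.5]{Ve} on its operator norm: for an absolute constant $B_0$ and all $u>0$,
\begin{equation}
\Pr\Big(\|X_V\|>B_0\big(\sqrt{|V|}+\sqrt P+u\big)\Big)\le2e^{-u^2}.
\label{rmt}
\end{equation}

\subsection{The Information Measures}

Let $m_i(t)=\E[\xi_i\sigma_i(t)]$, and let $m(t)$ be its mean over $i$. The product $\xi_i\sigma_i(t)$ is independent of $\xi_i$. Hence the MI between $\xi_i$ and $\sigma_i(t)$ is $I(m_i(t))$, where
\[
I(m)=\frac{1+m}2\log_2(1+m)+\frac{1-m}2\log_2(1-m).
\]
The information per synapse is
\begin{equation}
\ii(t)=\frac\alpha N\sum_iI(m_i(t))\ \ge\ \alpha I(m(t)).
\label{info}
\end{equation}
The right side is the measure used in \cite{DKSR}, and the inequality follows from convexity. We bound the larger quantity from above and the smaller one from below, so the results hold for both.

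Neurons which merely kept their initial states would score $\ii(0)$, which is unbounded in $\alpha$. An upper bound must therefore concern either weak cues or the gain $\ii(t)-\ii(0)$. We treat both.

Let $\varphi$ be the density of $Z\sim{\cal N}(0,1)$. As in \cite{DKSR}, we normalize $\erf(x)=2\int_0^x\varphi$. Each neuron will be compared with an ideal observer of one uniform bit $\xi$. The observer sees a cue of overlap $c$ and an independent measurement $\sqrt\rho\,\xi+Z$. Given $\xi=1$, half of its log-likelihood ratio is
\[
\lambda=\rho+\sqrt\rho\,Z+s\theta,\qquad\theta=\atanh c,
\]
where $s=\pm1$ has mean $c$. The largest overlap of an estimator in $[-1,1]$ is $M$, and the least mean square error is $1-q$, with
\[
M(\rho,c)=\E\sign\lambda=\E\tanh|\lambda|,\qquad q(\rho,c)=\E\tanh\lambda .
\]
For $c=1$ we set $M=q=1$. Both functions are continuous. They are nondecreasing in $\rho$ and $c$, since a noisier observation can be simulated from a cleaner one. We define
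\begin{equation}
g(\rho)=I(\erf\sqrt\rho),\qquad m_{opt}(\alpha)=\erf(\alpha^{-1/2}),\qquad \ii_{opt}(\alpha)=\alpha\,g(1/\alpha).
\label{opt}
\end{equation}

\begin{lemma}\label{Linfo}
(a) $M(\rho,c)\le\erf\sqrt\rho+c$.

(b) $I(M(\rho,c))\le I(c)+\rho/(\pi\ln2)$.

(c) The function $g$ is concave, with $g(0)=0$ and $g'(0)=1/(\pi\ln2)$. Hence $\ii_{opt}(\alpha)$ increases to $1/(\pi\ln2)$.
\end{lemma}

\begin{proof}
We may take $c<1$. We have $M(0,c)=c$. Differentiating $M=\sum_\pm\frac{1\pm c}{2}\erf\big((\rho\pm\theta)/\sqrt\rho\big)$ gives
\begin{equation}
\partial_\rho M=\frac{e^{-a}}{\sqrt{2\pi\rho}\,\cosh\theta},\qquad a=\frac\rho2+\frac{\theta^2}{2\rho}\ \ge\theta .
\label{dM}
\end{equation}
This is largest at $c=0$, which proves (a).

The even function $u\mapsto\E|u+\sqrt\rho Z|$ has second derivative at most $\sqrt{2/(\pi\rho)}$. It is therefore at most $\sqrt{2\rho/\pi}\,(1+u^2/(2\rho))$. With Jensen's inequality and $c\le\theta$, we get
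\[
\atanh M\le\E|\lambda|\le\sqrt{2\rho/\pi}\,(1+a+c\theta)\le\sqrt{2\rho/\pi}\,(1+a+\theta^2).
\]
On the other hand, $e^a\cosh\theta\ge(1+a+\theta^2/2)(1+\theta^2/2)\ge1+a+\theta^2$. So $\atanh(M)\,\partial_\rho M\le1/\pi$. Since $I'=\atanh/\ln2$, integration in $\rho$ gives (b).

For (c), put $x=\sqrt\rho$ and $Y(x)=\atanh\erf x$, so that $g'(\rho)\ln2=Y(x)\varphi(x)/x$. The hazard rate ${\cal H}(x)=\varphi(x)/\Pr(Z>x)$ satisfies $1-{\cal H}'(x)={\rm Var}(Z\mid Z>x)>0$. Hence, for $x\ge0$,
\[
(\ln Y')'=-x+{\cal H}(x)-{\cal H}(-x)\le x,
\]
and $Y'\varphi$ is nonincreasing. The same is then true of
\[
\frac{Y(x)\varphi(x)}{x}=\int_0^1(Y'\varphi)(ux)\,e^{-(1-u^2)x^2/2}\,du .
\]
Its value at $x=0$ is $2\varphi(0)^2=1/\pi$.
\end{proof}

\section{Results}

The first result bounds the performance of every topology.

\begin{theorem}[Storage]\label{T1}
Fix $\Lambda$ and $t\ge1$. As $P\to\infty$, uniformly over ${\bf C}\in\cT(P,\Lambda)$ and over the cue profiles,
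\begin{equation}
\frac1N\sum_i\Big[\,|m_i(t)|-M(K_i/P,c_i)\Big]_+\to0 .
\label{site}
\end{equation}
Consequently
\begin{align}
|m(t)|&\le m_{opt}(\alpha)+\bar c+o(1),\label{b1}\\
\ii(t)&\le\ii_{opt}(\alpha)+\alpha\,[1-I(1-\bar c)]+o(1),\label{b2}\\
\ii(t)-\ii(0)&\le\frac1{\pi\ln2}+o(1).\label{b3}
\end{align}
\end{theorem}

The second shows that these bounds are approached, and for all later times.

\begin{theorem}[Attractors]\label{T2}
Let $\alpha>0$, $c\in(0,1]$ and $\delta>0$. There are a constant $\Lambda$ and, for large $P$, topologies in $\cT(P,\Lambda)$ with load tending to $\alpha$ and with a set of at most $\delta N$ hubs, such that the following holds. If the mean of the $c_i$ over the hubs is at least $c$, then with probability tending to one
\[
\sup_{t\ge2}\Big|\frac1N\sum_i\xi_i\sigma_i(t)-m_{opt}(\alpha)\Big|\le\delta .
\]
\end{theorem}

Take $c_i=c$, and let $c$ and $\delta$ be small. The two theorems then show that $m_{opt}(\alpha)$ and $\ii_{opt}(\alpha)$ are the exact weak-cue optima at every load. Since $\alpha$ is arbitrary, the constant in (\ref{b3}) is also the best possible.

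The third result covers the SW family and every other graph of uniform in-degree.

\begin{theorem}[Uniform connectivity]\label{T3}
Fix $\Lambda$ and $\alpha$. Consider all sequences of topologies in $\cT(P,\Lambda)$ with $\max_i|K_i/P-1/\alpha|\to0$, and all cues with $\max_ic_i\le c$. Let $\ii_c$ and $m_c$ be the suprema, over these and over $t$, of $\limsup_P\ii(t)$ and $\limsup_P|m(t)|$. Then $\limsup_{c\to0}\ii_c\le1/4$. If $\alpha\ge1$, then $\lim_{c\to0}m_c=0$.
\end{theorem}

\subsection{Theory: Storage}

Fix a horizon $T$. In the MF equations, vectors and matrices are indexed by the times $0,\dots,T$. Suppose each neuron has a mean vector $\bar m_j$, a correlation matrix $Q_j$ and a strictly lower triangular response matrix $G_j$. The graph turns them into a signal $b_i$, a self-feedback $\Gamma_i$ and a crosstalk covariance $\Sigma_i$:
\begin{equation}
\begin{aligned}
b_i&=\sum_jA_{ij}\bar m_j,&\qquad R_{ij}&=A_{ij}\Id+\sum_kA_{ik}G_kR_{kj},\\
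\Gamma_i&=PR_{ii},& \Sigma_i&=P\sum_jR_{ij}Q_jR_{ij}^{\top}.
\end{aligned}
\label{MF}
\end{equation}
A product of $T+1$ response matrices vanishes, so $R_{ij}$ is a finite sum over paths. These sums play the role of the cycle sums of the static theory \cite{CG,DKSR}. Since $A_{ii}=0$, the matrix $\Gamma_i$ is strictly lower triangular.

The equations are closed by an effective neuron, with a small regularizing noise $\varepsilon\in(0,1]$. Let $w_i\sim{\cal N}(0,1)$ and $y_i\sim{\cal N}(0,S_i)$ be independent, with $S_i=\Sigma_i+\varepsilon^2\Id$. Define $\kappa_i\in[0,\infty]$ by $\erf\kappa_i=c_i$, and set
\begin{equation}
s_i(0)=\sign(w_i+\kappa_i),\qquad
s_i(t+1)=\sign\Big(b_i(t)+y_i(t)+\sum_{t'<t}\Gamma_i(t,t')s_i(t')\Big).
\label{eff}
\end{equation}
Here ties have probability zero. We put $\bar m_i=\E s_i$ and $Q_i=\E s_is_i^\top$. The response $G_i(t,t')$ is the derivative of $\E s_i(t)$ under a shift of $y_i(t')$. Equivalently,
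\begin{equation}
G_i(t,\cdot)=S_i^{-1}\E[y_is_i(t)],
\label{resp}
\end{equation}
with $y_i$ and $S_i$ restricted to times less than $t$.

The law of the states up to time $t$ determines (\ref{MF}) up to time $t$, and hence the states at time $t+1$. So the system has a unique solution. The following statement is proved in Sec.~\ref{sMF}.

\begin{proposition}\label{Prop}
For fixed $\Lambda$ and $t\le T$,
\[
\lim_{\varepsilon\to0}\ \limsup_{P\to\infty}\ \sup\ \frac1N\sum_i|m_i(t)-\bar m_i(t)|=0,
\]
where the supremum is over $\cT(P,\Lambda)$ and over the cue profiles.
\end{proposition}

We do not need to solve the MF equations. It is enough to know the signs of their solution. Below, $\ge$ between vectors or matrices is meant entry by entry, and $\preceq$ is the order of quadratic forms.

\begin{lemma}\label{Lpos}
All entries of $\bar m_i,Q_i,G_i,R_{ij},b_i,\Gamma_i$ and $\Sigma_i$ are nonnegative. Each $s_i(t)$ is an odd, nondecreasing function of $(s_i(0),b_i+y_i)$. For every vector $a\ge0$,
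\begin{equation}
a^\top S_ia\ge\frac1P\sum_jC_{ij}\,\E(a\cdot s_j)^2,\qquad
(a\cdot b_i)^2\le\frac{K_i}{P^2}\sum_jC_{ij}\,(\E\,a\cdot s_j)^2 .
\label{snr}
\end{equation}
In particular, $S_i(t,t)\ge1/\Lambda$ and $(a\cdot b_i)^2\le(K_i/P)\,a^\top S_ia$.
\end{lemma}

\begin{proof}
Suppose $\bar m_j,Q_j,G_j$ are nonnegative up to time $t$ for all $j$, as they are for $t=0$. By (\ref{MF}), so are $R_{ij},b_i,\Gamma_i$ and $\Sigma_i$. Then (\ref{eff}) shows that each of $s_i(0),\dots,s_i(t+1)$ has the form $f(s_i(0),b_i+y_i)$, with $f$ odd and nondecreasing. This gives $G_i(t+1,\cdot)\ge0$. It also gives $\bar m_i(t+1)\ge\E f(\sign w_i,y_i)=0$.

Pitt's theorem \cite{Pi} states that bounded nondecreasing functions of a Gaussian vector with nonnegative covariances are nonnegatively correlated. Applied to $(w_i,y_i)$, it gives $Q_i(t+1,t')\ge\bar m_i(t+1)\bar m_i(t')\ge0$. This completes the induction.

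Now $R_{ij}^\top a\ge A_{ij}a\ge0$ and $Q_j\ge0$, so $a^\top\Sigma_ia\ge P\sum_jA_{ij}^2\,a^\top Q_ja$. This is the first inequality in (\ref{snr}). The second is the Cauchy--Schwarz inequality over the $K_i$ inputs.
\end{proof}

So no combination of the past fields with nonnegative weights has a signal-to-noise ratio above $K_i/P$. A combination with mixed signs might cancel crosstalk and do better. The next lemma shows that a monotone neuron cannot profit from it.

\begin{lemma}\label{Lmono}
Let $y\sim{\cal N}(0,S)$ with $S$ invertible, and let $s=\pm1$ be independent of $y$ with mean $c\ge0$. Suppose that $(a\cdot b)^2\le\rho\,a^\top Sa$ for all $a\ge0$. Let $U=f(s,b+y)$, where $f(s,v)$ is bounded, nondecreasing in $v$, and satisfies $f(-s,-v)=-f(s,v)$.

(a) If $|f|\le1$, then $\E U\le M(\rho,c)$.

(b) If $\E U\ge0$, then $(\E U)^2\le q(\rho,c)\,\E U^2$.
\end{lemma}

\begin{proof}
Let $a$ minimize $\frac12a^\top Sa-a\cdot b$ over $a\ge0$, and put $b'=Sa$. The optimality conditions are $b'\ge b$ and $a\cdot b'=a\cdot b$. Therefore
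\[
\rho':=b'^\top S^{-1}b'=a^\top Sa=a\cdot b\le\sqrt{\rho\rho'},
\]
so $\rho'\le\rho$. By monotonicity, $U\le U':=f(s,b'+y)$.

Let $\xi$ be a uniform bit and put $\hat\xi=f(\xi s,\xi b'+y)$. Since $f$ is odd, $\xi\hat\xi$ has the law of $U'$. The observation $\xi b'+y$ is equivalent to a scalar one with signal-to-noise ratio $\rho'$. The estimator $\hat\xi$ cannot beat the ideal observer, so $\E U'\le M(\rho,c)$ when $|f|\le1$. This proves (a).

For $|f|\le1$ the same comparison gives $\E(1-U)^2\ge\E(1-U')^2\ge1-q(\rho,c)$. Clipping $f$ to $[-1,1]$ preserves the hypotheses and does not increase $(1-U)^2$. So $\E(1-U)^2\ge1-q(\rho,c)$ holds for every admissible $f$. If $\E U>0$, we apply this to $(\E U/\E U^2)f$ and obtain (b). If $\E U=0$, (b) is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Lemmas \ref{Lpos} and \ref{Lmono}(a) give $0\le\bar m_i(t)\le M(K_i/P,c_i)$ for every $\varepsilon$. Proposition~\ref{Prop} then gives (\ref{site}).

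The mean of $K_i/P$ over the neurons is $1/\alpha$. Also, $\alpha\le\Lambda$ and $I$ is uniformly continuous, so the error in (\ref{site}) changes $\ii(t)$ by $o(1)$. Lemma~\ref{Linfo}(a) and the concavity of $\erf\sqrt\rho$ give (\ref{b1}). Lemma~\ref{Linfo}(b) gives (\ref{b3}).

Since $I$ is convex and increasing on $[0,1]$, Lemma~\ref{Linfo}(a) implies $I(M(\rho,c))\le g(\rho)+1-I(1-c)$. The right side is concave in $(\rho,c)$. Averaging over the neurons gives (\ref{b2}).
\end{proof}

\subsection{Construction: Attractors}

For a weak cue, the bound (\ref{site}) is the overlap that a neuron would have if all its inputs were correct. We provide such inputs from a lightly loaded core, and share the cost of the core among many other neurons.

Take integers $r\ge d\ge1$, and put
\[
\beta=\frac{1+r}{\alpha(d+r)}\in\Big[\frac1{2\alpha},\frac1\alpha\Big],\qquad k=\lfloor\beta P\rfloor,\qquad n=dk,\qquad N=(1+r)n .
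\]
The core has $n$ hubs, each of which receives input from all the other hubs. It is divided into $d$ groups of size $k$. Each group feeds its own $rk$ peripheral neurons, which have no other inputs.

The mean in-degree is $(n-1+rk)/(1+r)$, so the load tends to $\alpha$. Condition (\ref{class}) holds for large $P$, with $\Lambda$ depending on $\alpha,d,r$. If the hubs occupy every $(1+r)$-th site of a ring, both the random and the local cue of \cite{DKSR} give them a positive overlap.

\begin{proof}[Proof of Theorem \ref{T2}]
We use small constants $u>0$ and $p\in(0,1/4]$. The parameters are chosen in the order $u,p,d,r$. We use finitely many events, each of probability tending to one, and none of them refers to a time $t\ge1$.

\emph{The core.} Let $X$ be the $n\times P$ pattern matrix of the hubs, and put $a=P/n\le3\alpha/d$. Take $d$ large enough that $(P+1)/n\le c/4$. If the hubs are in a state $\sigma$ with mean $\bar\sigma$, their fields are proportional to
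\[
\bar\sigma{\bf 1}+\frac1nXX^\top\sigma-\frac{P+1}n\,\sigma .
\]
When $\bar\sigma\ge c/2$, hub $i$ can be wrong after the update only if $|(XX^\top\sigma)_i|\ge cn/4$. By (\ref{rmt}), $\|X\|\le3B_0\sqrt n$. The fraction of wrong hubs after the update is therefore at most
\begin{equation}
B_1c^{-2}\,\|X^\top\sigma\|^2/n^2,
\label{wrong}
\end{equation}
with $B_1$ an absolute constant.

For a state $\sigma$ independent of $X$, the quantity $\|X^\top\sigma\|^2$ is a sum of $P$ independent terms of mean $n$ and variance at most $2n^2$. So it is at most $2an^2$ with high probability. We use this for the cue and for $\sigma={\bf 1}$. The cue also has $\bar\sigma\ge c/2$ with high probability.

Let ${\rm Ent}(p)$ be the binary entropy in nats. There are at most $e^{n{\rm Ent}(p)}$ sets $V$ of at most $pn$ hubs. By (\ref{rmt}) with a union bound, all of them satisfy $\|X_V\|^2\le B_2n[p+a+{\rm Ent}(p)]$, with $B_2$ absolute. If $\sigma$ is wrong exactly on such a set $V$, then $X^\top\sigma=X^\top{\bf 1}-2X_V^\top{\bf 1}$, and
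\[
\|X^\top\sigma\|^2/n^2\le4a+8B_2\,p\,[p+a+{\rm Ent}(p)] .
\]
Choose $p$ small and then $d$ large. Then (\ref{wrong}) is at most $p$, both for the cue and for every state with at most $pn$ errors. By induction, the core has at most $pn$ errors at all times $t\ge1$.

\emph{The periphery.} Let a group $V$ feed the set $V'$. With an error-free core, the field of $i\in V'$ would be
\[
h_i^*=k/P+x_i\cdot v,\qquad v=\frac1P\sum_{j\in V}x_j .
\]
In probability, $\|v\|^2\to\beta$ and $\sum_\mu v_\mu^4\to0$. Given $v$, the $h_i^*$ are independent and identically distributed. By Lyapunov's central limit theorem and the law of large numbers, their empirical law tends to ${\cal N}(\beta,\beta)$. So the mean of $\sign h_i^*$ tends to $\erf\sqrt\beta$, and the fraction with $|h_i^*|\le u$ is at most $u\sqrt{2\alpha}+o(1)$.

By (\ref{rmt}), the block of ${\bf J}$ from $V$ to $V'$ has norm at most
\[
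\big(k\sqrt r+\|X_{V'}\|\|X_V\|\big)/P\le B_\alpha\sqrt r,
\]
where $B_\alpha$ depends only on $\alpha$. Summing over the groups, we get $\sum_i(h_i(t)-h_i^*)^2\le4B_\alpha^2\,p\,rn$ for all $t\ge1$, where the sum is over the $rn$ peripheral neurons. Hence, for all $t\ge2$, the fraction of them with $\sigma_i(t)\ne\sign h_i^*$ is at most
\[
u\sqrt{2\alpha}+4B_\alpha^2\,p/u^2+o(1).
\]
This is below $\delta/4$ if $u$, and then $p$, are small enough. Finally, as $r\to\infty$ the hub fraction $1/(1+r)$ vanishes and $\beta\to1/\alpha$. A large fixed $r$ completes the proof.
\end{proof}

\subsection{Uniform Connectivity and Small Worlds}

When all in-degrees are equal, there are no hubs to supply clean inputs. The loss can be followed in time.

\begin{proof}[Proof of Theorem \ref{T3}]
Suppose first that $K_i\le P/\alpha$ for all $i$. Put $\rho_0=0$ and $\rho_{t+1}=q(\rho_t,c)/\alpha$. We claim that
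\begin{equation}
(a\cdot b_i)^2\le\rho_t\,a^\top S_ia\quad\text{for all $i$ and all $a\ge0$ supported on times less than $t$.}
\label{claim}
\end{equation}
For $t=0$ there is nothing to prove. Assume (\ref{claim}), and let $a\ge0$ be supported on times at most $t$. Then $a\cdot s_j$ is an odd nondecreasing function of $s_j(0)$ and of $b_j+y_j$ at times less than $t$, and its mean is nonnegative. Lemma~\ref{Lmono}(b) gives $(\E\,a\cdot s_j)^2\le q(\rho_t,c)\,\E(a\cdot s_j)^2$. Inserting this in (\ref{snr}) proves (\ref{claim}) for $t+1$.

Lemma~\ref{Lmono}(a) now gives $\bar m_i(t)\le M(\rho_t,c)$. For fixed $t$ this bound is continuous in $\alpha$, so it survives in the limit when $K_i=(1+o(1))P/\alpha$. By monotonicity of $q$, each $\rho_t$ is at most the smallest root $\rho(c)\le1/\alpha$ of $\alpha\rho=q(\rho,c)$. Proposition~\ref{Prop} yields
\[
m_c\le M(\rho(c),c),\qquad \ii_c\le\alpha I\big(M(\rho(c),c)\big).
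\]
As $c\to0$, every limit point $\rho$ of $\rho(c)$ solves $\alpha\rho=q(\rho,0)$.

Shifting the Gaussian variable and using $\cosh x\le e^{x^2/2}$, we find
\[
q(\rho,0)=1-e^{-\rho/2}\,\E\frac1{\cosh(\sqrt\rho Z)}\le\bar q(\rho):=1-\frac{e^{-\rho/2}}{\sqrt{1+\rho}}\le1-e^{-\rho}.
\]
So $q(\rho,0)<\rho$ for $\rho>0$, and $\alpha\ge1$ forces $\rho=0$. If $\rho=0$, the bounds on $m_c$ and $\ii_c$ vanish. If $\rho>0$, the bound on $\ii_c$ tends to $\alpha g(\rho)\le g(\rho)\bar q(\rho)/\rho$. It remains to check that $g\bar q\le\rho/4$.

Both $g$ and $\bar q$ are concave, so they lie below their tangents. We take the tangents at $\rho=1$ and $\rho=2$, using (\ref{dM}) and the tabulated values $\Pr(Z>1)=0.15866$ and $\Pr(Z>\sqrt2)=0.07865$. With all coefficients rounded up,
\begin{align*}
g\bar q&\le(0.078+0.292\rho)(0.250+0.322\rho),\\
g\bar q&\le(0.235+0.185\rho)(0.505+0.142\rho).
\end{align*}
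Both right sides are convex. The first is below $\rho/4$ at $\rho=0.5$ and $1.4$, and the second at $\rho=1.4$ and $3.3$. This covers $[0.5,3.3]$. For $\rho\le0.5$, we have $\bar q\le\rho$ and $g\le\rho/(\pi\ln2)<1/4$. For $\rho\ge3.3$, we have $\bar q\le1$ and $g(\rho)/\rho\le g(3.3)/3.3<0.79/3.3<1/4$.
\end{proof}

Thus clustering, path length and symmetry can raise the weak-cue information of a uniform network at most from the RED value $0.216$ to $0.25$. The recursion for $\rho_t$ is the one known for Bayes-optimal message passing in binary rank-one estimation \cite{DAM}. A comparison of first-order algorithms with Bayes-optimal message passing, for matrices with independent entries, is in \cite{CMW}. Hebbian couplings are dependent, and here the comparison comes from positivity.

\subsection{Derivation of the Mean-Field Equations}\label{sMF}

We first treat neurons with polynomial responses. We then bound $\|{\bf J}\|$ and pass to the sign function.

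Let ${\bf z}_i$ be independent standard Gaussian vectors of dimension $T+2$, independent of the patterns. A \emph{polynomial network} is an iteration
\[
\tau_i(t)=F_{i,t}\big({\bf z}_i,\hat h_i(0),\dots,\hat h_i(t-1)\big),\qquad\hat h(t)={\bf J}\tau(t),\qquad 0\le t\le T,
\]
with polynomials $F_{i,t}$. Its \emph{effective version} has the same $F_{i,t}$, but the fields
\begin{equation}
\hat h_i(t)=\hat b_i(t)+\eta_i(t)+\sum_{t'<t}\hat\Gamma_i(t,t')\tau_i(t'),\qquad\eta_i\sim{\cal N}(0,\hat\Sigma_i),
\label{peff}
\end{equation}
with $\eta_i$ independent of ${\bf z}_i$. The hatted kernels are given by (\ref{MF}), with the effective averages $\hat m_j=\E\tau_j$, $\hat Q_j=\E\tau_j\tau_j^\top$ and $\hat G_j(t,t')=\E\,\partial\tau_j(t)/\partial\eta_j(t')$.

\begin{lemma}\label{Lpoly}
For every neuron $i$ and every polynomial $\psi$, the values of $\E\psi({\bf z}_i,\hat h_i)$ in a polynomial network and in its effective version differ by $O(1/P)$. The constant depends only on $\Lambda$, $T$, and bounds on the degrees and coefficients of $\psi$ and of the $F_{j,t}$.
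\end{lemma}

We use the master theorem for tensor programs \cite{Ya,YH}, in the following special case. A finite program starts from independent standard Gaussian vectors in $\mathbb R^L$ and independent $L\times L$ matrices with i.i.d.\ ${\cal N}(0,1/L)$ entries. It may multiply a vector by one of the matrices or by its transpose. It may average the coordinates of a vector. It may also apply a polynomial, coordinate by coordinate, to earlier vectors and averages.

Attach a scalar random variable $Z^v$ to each vector $v$. Initial vectors get independent standard Gaussians, polynomials act on the $Z$'s, and averages become expectations. For a matrix or transposed matrix $W$,
\begin{equation}
Z^{Wv}=\hat Z^{Wv}+\sum_{v'}Z^{v'}\,\E\frac{\partial Z^v}{\partial\hat Z^{W^\top v'}},
\label{master}
\end{equation}
where the sum is over the earlier products $W^\top v'$. The $\hat Z$'s are centered and jointly Gaussian, with $\E\hat Z^{Wv}\hat Z^{Wv'}=\E Z^vZ^{v'}$. The families belonging to different $W$ are independent of each other and of the initial variables; here $W$ and $W^\top$ count as different. The theorem states that, as $L\to\infty$, the coordinate average of any polynomial in the vectors converges almost surely to the expectation of that polynomial in the $Z$'s.

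\begin{proof}[Proof of Lemma \ref{Lpoly}]
\emph{Step 1: diagrams.} In this step we use only that $A$ has zero diagonal, entries in $[0,1/P]$ and row sums at most $\Lambda$. The $x_j^\mu$ may be either signs or standard Gaussians.

Substitute $\hat h_j(t)=\sum_kA_{jk}(1+\sum_\mu x_j^\mu x_k^\mu)\tau_k(t)$ into $\psi$, expand each $\tau_k(t)$ in monomials, and repeat. Time decreases at each round. So $\psi$ becomes a bounded number of sums, each described by a rooted tree of bounded size. The root has label $i$, and the other vertices have summed neuron labels. An edge from $j$ to its child $k$ contributes either $A_{jk}$ or $A_{jk}x_j^\mu x_k^\mu$, the latter with its own summed pattern label $\mu$. A vertex labelled $j$ contributes a monomial in ${\bf z}_j$, times a bounded coefficient depending on $j$.

Split each sum according to which labels coincide. Merging the vertices with equal labels gives a connected multigraph $H$, with $n_v$ vertices and $n_e$ edges. We may assume it has no loops, since $A_{jj}=0$. Edges with equal pattern labels form a colour; let there be $n_c$ colours. The expectation over $x$ and ${\bf z}$ is a constant determined by the diagram. It vanishes unless each colour has even degree at every vertex.

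Put $n_0=n_e-n_v+1$. Every vertex of $H$ can be reached from the root along parent-to-child edges, so there is a spanning tree directed away from the root. Bound the $n_0$ remaining factors $A_{jk}$ by $1/P$, and sum over the labels starting from the leaves. This gives
\begin{equation}
\sum_{\text{neuron labels}}\ \prod_{\text{edges}}A_{jk}\le\Lambda^{n_v-1}P^{-n_0}.
\label{count}
\end{equation}
The pattern labels can be chosen in $P^{n_c}(1+O(1/P))$ ways, so the diagram is $O(P^{n_c-n_0})$.

The colours are disjoint nonempty even subgraphs. They are therefore linearly independent in the binary cycle space of $H$, which has dimension $n_0$. Thus $n_c\le n_0$, and the diagrams with $n_c<n_0$ are $O(1/P)$.

If $n_c=n_0$, the colours form a basis, so every cycle is a union of colours. Each colour contains a simple cycle and hence equals it. Every $x_j^\mu$ that occurs then occurs exactly twice, and the expectation over $x$ is $1$ for both pattern laws. In these diagrams we may also drop the condition that the neuron labels be distinct. A further coincidence lowers $n_v$ at fixed $n_e$, so by (\ref{count}) it costs a factor $O(1/P)$. We conclude that
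\begin{equation}
\E\psi=\Phi_i+O(1/P),\qquad
\Phi_i=\sum_{\text{diagrams with }n_c=n_0}{\rm const}\cdot P^{n_0}\sum_{\text{neuron labels}}\ \prod_{\text{edges}}A_{jk}\prod_{\text{vertices}}(\text{coefficient}).
\label{cactus}
\end{equation}

\emph{Step 2: blowing up the graph.} Keep $N$ and $P$ fixed. Replace each neuron by $L$ copies with the same polynomials and independent ${\bf z}$'s. Use $PL$ Gaussian patterns, and give the weight $A_{jk}/L$ to each link from a copy of $k$ to a copy of $j$. Step 1 applies to this network, with $PL$ in place of $P$.

Each term of $\Phi_i$ is multiplied by $L^{n_0}L^{n_v-1}L^{-n_e}=1$. So $\E\psi=\Phi_i+O(1/(PL))$ at every copy of $i$. Step 1 applied to $\psi^2$ shows that the average of $\psi$ over these copies is bounded in $L^2$. If this average has a constant almost sure limit as $L\to\infty$, that limit must therefore be $\Phi_i$.

\emph{Step 3: the limit.} The enlarged network is a tensor program. It has one matrix $W_j^\mu$ for each $j\le N$ and $\mu\le P$, and it reads
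\[
u_i^\mu(t)=\sum_jA_{ij}(W_j^\mu)^\top\tau_j(t),\qquad
\hat h_i(t)=\sum_jA_{ij}\langle\tau_j(t)\rangle{\bf 1}+\sum_\mu W_i^\mu u_i^\mu(t),
\]
where $\langle\cdot\rangle$ is the coordinate average. Let $\zeta_j^\mu(t)$ be the variable $\hat Z$ of $(W_j^\mu)^\top\tau_j(t)$, and let $\eta_i^\mu(t)$ be that of $W_i^\mu u_i^\mu(t)$. Put $\eta_i=\sum_\mu\eta_i^\mu$.

We argue by induction on time. If $Z^{\tau_j}$ is given by the effective version up to time $t$, it depends on $\eta_j^\mu$ only through $\eta_j$. Rule (\ref{master}) then gives, up to time $t$,
\[
Z^{u_i^\mu}=\sum_jA_{ij}\big(\zeta_j^\mu+\hat G_jZ^{u_j^\mu}\big),\qquad\text{that is,}\qquad Z^{u_i^\mu}=\sum_j\hat R_{ij}\zeta_j^\mu .
\]
The $\zeta_j^\mu$ are independent, with covariances $\hat Q_j$. Using (\ref{master}) again, $Z^{W_i^\mu u_i^\mu}=\eta_i^\mu+\hat R_{ii}Z^{\tau_i}$, where $\eta_i^\mu$ has covariance $\sum_j\hat R_{ij}\hat Q_j\hat R_{ij}^\top$. Summing over $\mu$ gives (\ref{peff}) at time $t$, which continues the induction. Hence $\Phi_i$ is the expectation of $\psi$ in the effective version, and (\ref{cactus}) proves the lemma.
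\end{proof}

\begin{lemma}\label{Lnorm}
On $\cT(P,\Lambda)$, $\E\|{\bf J}\|=O(\Lambda)$, with an absolute constant.
\end{lemma}

\begin{proof}
The row and column sums give $\|A\|\le\Lambda$. Let $J^1_{ij}=A_{ij}\,x_i\cdot x_j$ and $J^2_{ij}=A_{ij}\,x_i\cdot x_j'$, where $x'$ is an independent copy of $x$. Take a uniformly random set $V$ of neurons. Since the diagonal is zero, $J^1$ is four times the average of its $V\times V^c$ block. That block has the same law in $J^1$ and in $J^2$, so $\E\|J^1\|\le4\E\|J^2\|$.

By Jensen's inequality we may make $x$ Gaussian in $J^2$, at the cost of a factor $\sqrt{\pi/2}$. Let $V_i$ be the set of inputs of $i$, and put $\nu=\max_i\|X'_{V_i}\|$. Given $x'$, the rows of $J^2$ are independent Gaussian vectors. Row $i$ is supported on $V_i$ and has covariance $\preceq(\nu/P)^2\Id$. Adding independent centered Gaussians to complete these covariances cannot lower the expected norm. So the conditional expectation of $\|J^2\|$ is at most $(\nu/P)\,\E\|J^3\|$, where $J^3$ has independent standard Gaussian entries on the support of ${\bf C}$.

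By \cite[Thm.~3.1]{BvH}, such a matrix with at most $\Delta$ entries in each row and column has expected norm $O(\sqrt\Delta+\sqrt{\ln N})$. Here this is $O(\sqrt{\Lambda P})$. By (\ref{rmt}) and a union bound over $N\le e^P$ neurons, $\E\nu=O(\sqrt{\Lambda P})$ as well.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop}]
Fix $\varepsilon$. All bounds and limits below are uniform in the topology, the cue profile and the neuron.

\emph{Step 1: bounds on the kernels.} The matrix $A^{l+1}$ has entries at most $\Lambda^l/P$ and row sums at most $\Lambda^{l+1}$. Expand $R_{ij}$ in paths. On bounded sets, the map (\ref{MF}) from $(\bar m,Q,G)$ to $(b,\Gamma,\Sigma)$ is then bounded and Lipschitz for the maximum norm over neurons, with constants independent of $N$ and $P$. By (\ref{resp}), the entries of $G_i$ are at most $1/\varepsilon$. So there is $B=B(\Lambda,T,\varepsilon)$ which bounds the entries of $b_i$ and $\Gamma_i$, and for which $S_i\preceq(B-1)\Id$.

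\emph{Step 2: a polynomial approximation.} Write (\ref{eff}) as $s_i(t)=f_{i,t}(w_i,y_i)$. Let ${\cal G}$ be the law of independent $w\sim{\cal N}(0,1)$ and $y\sim{\cal N}(0,B\,\Id)$. Outside finitely many hyperplanes, $f_{i,t}$ is locally constant, jointly in $(w,y)$ and in the parameters $(\kappa_i,b_i,\Gamma_i)$. These parameters lie in a compact set. By dominated convergence, the $f_{i,t}$ lie in a compact subset of $L^2({\cal G})$. Their projections $p_{i,t}$ on the polynomials of degree at most $D$ therefore converge to them uniformly as $D\to\infty$. Each $p_{i,t}$ depends on $y$ only at times less than $t$, and its coefficients are bounded for fixed $D$.

Take ${\bf z}_i=(w_i,z_i(0),\dots,z_i(T))$, and define a polynomial network by
\begin{equation}
\tau_i(t)=p_{i,t}(w_i,\hat y_i),\qquad
\hat y_i(t)=\hat h_i(t)+\varepsilon z_i(t)-\hat b_i(t)-\sum_{t'<t}\hat\Gamma_i(t,t')\tau_i(t').
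\label{pnet}
\end{equation}
The hatted kernels are those of its own effective version, defined recursively in $t$. In that version, $\hat y_i=\eta_i+\varepsilon z_i$ is Gaussian with covariance $\hat S_i=\hat\Sigma_i+\varepsilon^2\Id$. Gaussian integration by parts shows that $\hat G_i$ is given by the analogue of (\ref{resp}).

As $D\to\infty$, all hatted quantities converge to the unhatted ones, uniformly also in $P$. At time $0$ this is clear. Suppose it holds up to time $t$. Then $\varepsilon^2\Id\preceq\hat S_i\preceq B\,\Id$ on those times, so the law of $(w_i,\hat y_i)$ has a bounded density with respect to ${\cal G}$. In the formulas for $\hat m_i,\hat Q_i,\hat G_i$ at time $t+1$, we may thus replace the $p$'s by the $f$'s with a vanishing error. Since the $f$'s are bounded, we may next replace $\hat S_i$ by $S_i$. Step 1 then gives the convergence of $\hat b_i,\hat\Gamma_i,\hat\Sigma_i$ at time $t+1$.

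\emph{Step 3: the finite polynomial network.} Run (\ref{pnet}) with the true matrix ${\bf J}$, and define
\[
\tilde s_i(t)=f_{i,t}(w_i,\hat y_i),\qquad
\tilde h_i(t)=b_i(t)+\hat y_i(t)+\sum_{t'<t}\Gamma_i(t,t')\tilde s_i(t').
\]
Then $\tilde s_i(t+1)=\sign\tilde h_i(t)$.

Fix a large $D$, and take any sequence of topologies, cues and neurons with $P\to\infty$. Along a subsequence, $\kappa_i,b_i,\Gamma_i,\hat S_i$ and the coefficients of the $p_{i,t}$ converge. By Lemma~\ref{Lpoly}, all moments of $(w_i,\hat y_i)$ converge to those of a nondegenerate Gaussian, and hence so does the law. The hyperplanes of discontinuity are null for this limit. Combining this with Step 2, we obtain for every $\delta>0$
\begin{gather}
\E\tilde s_i(t)=\bar m_i(t)+o(1),\qquad \E\big(\tau_i(t)-\tilde s_i(t)\big)^2=o(1),\label{e1}\\
\E\big(\tilde h_i(t)-\hat h_i(t)\big)^2\le\varepsilon^2+o(1),\qquad
\Pr\big(|\tilde h_i(t)|\le\delta\big)\le2^t\delta\sqrt\Lambda+o(1).\label{e2}
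\end{gather}
Here $o(1)$ vanishes when $P\to\infty$ and then $D\to\infty$.

The first bound in (\ref{e2}) follows from $\tilde h_i-\hat h_i=\varepsilon z_i+(b_i-\hat b_i)+(\Gamma_i\tilde s_i-\hat\Gamma_i\tau_i)$. For the second, the feedback term takes at most $2^t$ values, so $\hat y_i(t)$ must lie in one of $2^t$ fixed intervals of length $2\delta$. Its limiting variance is at least $1/\Lambda$, by Lemma~\ref{Lpos}. In particular, this bound does not deteriorate as $\varepsilon\to0$.

\emph{Step 4: the true dynamics.} Realize the cue as $\sigma_i(0)=\sign(w_i+\kappa_i)$, and put
\[
e_t=\frac1N\sum_i\Pr\big(\sigma_i(t)\ne\tilde s_i(t)\big),\qquad e_0=0 .
\]
If $\sigma_i(t+1)\ne\tilde s_i(t+1)$, then either $|\tilde h_i(t)|\le\delta$ or $|h_i(t)-\tilde h_i(t)|>\delta$. This includes the case of a tie. On the event $\|{\bf J}\|\le\ell$,
\[
\|h(t)-\tilde h(t)\|\le\ell\,\|\sigma(t)-\tau(t)\|+\|\hat h(t)-\tilde h(t)\| .
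\]
Markov's inequality, Lemma~\ref{Lnorm} and (\ref{e1})--(\ref{e2}) give
\[
e_{t+1}\le O(\Lambda/\ell)+2^t\delta\sqrt\Lambda+\delta^{-2}\big(2\ell\sqrt{e_t}+\varepsilon\big)^2+o(1).
\]
Take upper limits as $P\to\infty$, $D\to\infty$ and $\varepsilon\to0$, in this order. If the limit of $e_t$ is zero, that of $e_{t+1}$ is at most $O(\Lambda/\ell)+2^t\delta\sqrt\Lambda$ for all $\ell$ and $\delta$, so it is zero too. Finally, (\ref{e1}) gives $N^{-1}\sum_i|m_i(t)-\bar m_i(t)|\le2e_t+o(1)$, and the left side does not depend on $D$.
\end{proof}

\section{Conclusions}

We have optimized the information of a Hebbian attractor network over its topology. For weak cues the optimum at load $\alpha$ is $\ii_{opt}(\alpha)=\alpha I(\erf\alpha^{-1/2})$. The supremum of the information gain, over all loads and cues, is $1/(\pi\ln2)\simeq0.459$ bits per synapse, against about $0.22$ for the best SW network. The supremum is approached at high load and small overlap, but much of the improvement is already present at $\alpha=1$, where $m=0.68$ and $\ii=0.37$.

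The competition between storage and basins of attraction seen in \cite{DKSR} is absent from the full problem. The networks with a recurrent core approach the storage optimum from any positive initial overlap, in two steps. The feature that matters is the spread of the in-degrees, since uniform networks cannot exceed $1/4$ bit from a weak cue.

The upper bounds do not depend on $t$, but they take $P\to\infty$ first. They do not cover times growing with $P$, degrees outside (\ref{class}), or wiring adapted to the patterns. They also say nothing about how much of a perfect cue a network can retain. Theorem~\ref{T2} holds for all times and includes the perfect cue.

Two questions remain open. One is the exact optimum for uniform connectivity, between the RED value and $1/4$. The other is the optimum for non-monotonic neurons \cite{Mo,KM}, for which the positivity argument of Lemma~\ref{Lpos} no longer applies.

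\begin{thebibliography}{99}
\bibitem{AGS} D.J. Amit, H. Gutfreund and H. Sompolinsky, Ann. Phys. {\bf 173}, 30 (1987).
\bibitem{DGZ} B. Derrida, E. Gardner and A. Zippelius, Europhys. Lett. {\bf 4}, 167 (1987).
\bibitem{DKSR} D. Dominguez, K. Koroutchev, E. Serrano and F.B. Rodr\'iguez, \emph{Information and topology in attractor neural network}, arXiv:cond-mat/0506535 (2005); see also Neural Comput. {\bf 19}, 956 (2007).
\bibitem{CG} A. Canning and E. Gardner, J. Phys. A {\bf 21}, 3275 (1988).
\bibitem{MM} P.N. McGraw and M. Menzinger, Phys. Rev. E {\bf 68}, 047102 (2003).
\bibitem{TMMG} J.J. Torres, M.A. Mu\~noz, J. Marro and P.L. Garrido, Neurocomputing {\bf 58--60}, 229 (2004).
\bibitem{PC} I. P\'erez Castillo et al., \emph{Analytic solution of attractor neural networks on scale-free graphs}, arXiv:cond-mat/0404018 (2004).
\bibitem{FJT} S. de Franciscis, S. Johnson and J.J. Torres, Phys. Rev. E {\bf 83}, 036114 (2011).
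\bibitem{KP93} J. Koml\'os and R. Paturi, J. Comput. Syst. Sci. {\bf 47}, 350 (1993).
\bibitem{LV} M. L\"owe and F. Vermet, Bernoulli {\bf 21}, 1884 (2015).
\bibitem{NT} J.-P. Nadal and G. Toulouse, Network {\bf 1}, 61 (1990).
\bibitem{BNT} N. Brunel, J.-P. Nadal and G. Toulouse, J. Phys. A {\bf 25}, 5017 (1992).
\bibitem{Ne} C.M. Newman, Neural Networks {\bf 1}, 223 (1988).
\bibitem{KP88} J. Koml\'os and R. Paturi, Neural Networks {\bf 1}, 239 (1988).
\bibitem{GDM} E. Gardner, B. Derrida and P. Mottishaw, J. Physique {\bf 48}, 741 (1987).
\bibitem{Co} A.C.C. Coolen, \emph{Statistical mechanics of recurrent neural networks II: dynamics}, in Handbook of Biological Physics, Vol.~4 (Elsevier, 2001).
\bibitem{BLM} M. Bayati, M. Lelarge and A. Montanari, Ann. Appl. Probab. {\bf 25}, 753 (2015).
\bibitem{GJKP} N. Gorini, C. Jones, D. Kunisky and L. Pesenti, \emph{Universality of first-order methods on random and deterministic matrices}, arXiv:2604.11729 (2026).
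\bibitem{WZF} T. Wang, X. Zhong and Z. Fan, \emph{Universality of approximate message passing algorithms and tensor networks}, Ann. Appl. Probab. {\bf 34} (2024).
\bibitem{Ya} G. Yang, \emph{Tensor programs III: neural matrix laws}, arXiv:2009.10685 (2020), master theorem for programs with scalars and pseudo-Lipschitz nonlinearities.
\bibitem{Ve} R. Vershynin, \emph{High-Dimensional Probability} (Cambridge University Press, 2018).
\bibitem{Pi} L.D. Pitt, Ann. Probab. {\bf 10}, 496 (1982).
\bibitem{DAM} Y. Deshpande, E. Abbe and A. Montanari, Inf. Inference {\bf 6}, 125 (2017).
\bibitem{CMW} M. Celentano, A. Montanari and Y. Wu, \emph{The estimation error of general first order methods}, Proc. COLT (2020).
\bibitem{YH} G. Yang and E.J. Hu, \emph{Feature learning in infinite-width neural networks}, arXiv:2011.14522 (2020), Sec.~7.
\bibitem{BvH} A.S. Bandeira and R. van Handel, Ann. Probab. {\bf 44}, 2479 (2016).
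\bibitem{Mo} M. Morita, Neural Networks {\bf 6}, 115 (1993).
\bibitem{KM} Y. Kabashima and K. Mimura, J. Stat. Mech. (2026) 014002.
\end{thebibliography}

\end{document}
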